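\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand\R{{\mathbb R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Locally conformal calibrated $G_2$-structures]{Locally conformal calibrated $G_2$-structures on compact Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Goldberg-type rigidity statement for locally conformal calibrated $G_2$-structures: on a compact $7$-manifold, such a structure $\varphi$ induces an Einstein metric only if it is parallel. No assumption is made on the sign of the scalar curvature or on the cohomology class of the Lee form. In particular, a calibrated $G_2$-structure on a compact manifold is parallel as soon as its metric is conformal to an Einstein metric. We also obtain an integral inequality which shows that, on a compact manifold, the Ricci tensor of a locally conformal calibrated $G_2$-structure cannot be arbitrarily well pinched around a non-zero constant.
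\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is a $3$-form $\varphi$ whose stabilizer at each point is the compact exceptional group $G_2\subset SO(7)$. It gives $M$ a Riemannian metric $g_\varphi$ and an orientation. The structure is called {\it parallel} if $\nabla\varphi=0$ for the Levi-Civita connection. By \cite{FG} this amounts to $d\varphi=0$ and $d*\varphi=0$, and in that case $g_\varphi$ is Ricci-flat.

If only $d\varphi=0$ is required, the structure is called {\it calibrated}. This condition plays the role of the almost-K\"ahler condition in almost Hermitian geometry, where the Goldberg conjecture \cite{Goldberg} predicts that compact Einstein almost-K\"ahler manifolds are K\"ahler. Sekigawa \cite{Sekigawa} proved this for non-negative scalar curvature. For $G_2$-structures, Cleyton and Ivanov \cite{CI} showed that a calibrated structure on a compact manifold is parallel if its metric is Einstein. Bryant \cite{Bryant} gave a short proof, by integrating the differential of the cube of the torsion form, and deduced a Ricci pinching theorem. Payne \cite{Payne} extended the Einstein statement to complete manifolds, and excluded calibrated structures of negative Ricci curvature on compact ones.

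The conformally invariant version of the calibrated condition is
$$
d\varphi=3\,\theta\wedge\varphi
$$
for some $1$-form $\theta$, the {\it Lee form}. These $G_2$-structures are called {\it locally conformal calibrated}, and they make up the class $\mathcal X_2\oplus\mathcal X_4$ of \cite{FG}. Compact examples are constructed in \cite{FFR}, and the compact manifolds in the subclass $\mathcal X_4$ are described in \cite{IPP}.

The Einstein condition in this class was studied by Fino and Raffero \cite{FR}. They showed that in the compact case the scalar curvature is not positive, and hence that compact homogeneous examples are flat. They also found a complete non-compact example with negative scalar curvature, so the theorem of Payne does not extend to this class. Their argument needs positive Ricci curvature, both to make $\theta$ exact and to fix the sign of the Yamabe constant. It leaves the question of whether a compact manifold can carry a non-parallel Einstein structure of this kind with zero or negative scalar curvature. To our knowledge this has remained open, even when $\theta$ is exact.

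In Section \ref{secEinstein} we answer the question: {\it every locally conformal calibrated $G_2$-structure on a compact manifold whose metric is Einstein is parallel} (Theorem \ref{main}). The proof has two ingredients. In Section \ref{secprel} we correct Bryant's $6$-form by a term involving the Lee form. The differential of the new form contains $\nabla\theta$. In Section \ref{secclosed} we control this tensor by integrating against a weight of Gauduchon type, which exists whether or not $\theta$ is exact. The theorem is then reduced to the positivity of one explicit quadratic form in five variables.

In Section \ref{secpinched} we drop the Einstein assumption and bound the torsion of any compact locally conformal calibrated $G_2$-structure in terms of $\Ric-\lambda g$, for an arbitrary constant $\lambda$ (Theorem \ref{pinching}). It follows that no metric conformal to a sufficiently Ricci-pinched one is induced by such a structure. Our methods are global, and they do not address the question in \cite{Bryant} about incomplete Einstein calibrated structures.

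\section{Preliminaries on locally conformal calibrated $G_2$-structures}\label{secprel}

Manifolds are smooth, connected and without boundary. We identify vectors and $1$-forms by means of the metric. If $\{e^i\}$ is an orthonormal coframe, the forms $e^{i_1\dots i_p}$ with $i_1<\dots<i_p$ are orthonormal, while for $2$-tensors we put $\la k,l\ra=\sum k_{ij}l_{ij}$. The trace-free part of a symmetric $2$-tensor $k$ is denoted by $k_0$, so that $|k_0|^2=|k|^2-\frac17(\tr k)^2$.

We use the conventions of \cite{Bryant}, where the following standard facts can be found. At each point there is an oriented orthonormal coframe in which
\begin{equation}\label{phi}
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
One has orthogonal splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, with
$$
\Lambda^2_7=\{i_X\varphi\},\qquad \Lambda^2_{14}=\{\beta:\ \beta\wedge\varphi=-*\beta\},
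$$
and $\nabla_X\varphi\in\Lambda^3_7$ for every vector $X$. For a $2$-tensor $k$ we write
$$
k\diamond\varphi=\sum_{i,j} k_{ij}\,e^i\wedge i_{e_j}\varphi .
$$
This form lies in $\Lambda^3_7$ if $k$ is skew-symmetric. On symmetric tensors, $k\mapsto k\diamond\varphi$ is an isomorphism onto $\Lambda^3_1\oplus\Lambda^3_{27}$, and
\begin{equation}\label{diamond}
g\diamond\varphi=3\varphi,\qquad (k\diamond\varphi)\wedge\varphi=0,\qquad \la k\diamond\varphi,l\diamond\varphi\ra=2\la k,l\ra+\tr k\,\tr l .
\end{equation}
For symmetric $k$, the maps $\mathsf i$ and $\mathsf j$ of \cite{Bryant} satisfy $\mathsf i(k)=2k\diamond\varphi$ and $\mathsf j(k\diamond\varphi)=4k+2(\tr k)g$.

Let now $\varphi$ be locally conformal calibrated, with metric $g$. Then
\begin{equation}\label{torsion}
d\varphi=3\theta\wedge\varphi,\qquad d*\varphi=4\theta\wedge*\varphi+\tau\wedge\varphi
\end{equation}
for a unique section $\tau$ of $\Lambda^2_{14}$, and $\varphi$ is parallel if and only if $\theta=0$ and $\tau=0$. The first equation gives $d\theta\wedge\varphi=0$, and hence $d\theta=0$. We set
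$$
x=|\theta|^2,\qquad t=|\tau|^2,\qquad H=\nabla\theta,\qquad P=*(\tau^3),\qquad S(X,Y)=\la i_X\tau,i_Y\tau\ra .
$$
The tensor $H$ is symmetric and $S$ is positive semidefinite. We define one more symmetric tensor $Q$ by
$$
\la Q,k\ra=\la\theta\wedge\tau,k\diamond\varphi\ra\qquad\text{for all symmetric }k .
$$

\begin{lemma}\label{algebra}
The following hold at every point.
\begin{enumerate}
\item[(i)] $\tr S=2t$ and $|S_0|^2=\frac37t^2$. Moreover, $\tau^2\wedge\chi=0$ for $\chi\in\Lambda^3_7$, and for every $2$-tensor $k$
$$
*\big(\tau^2\wedge(k\diamond\varphi)\big)=2\la S_0,k\ra-\tfrac37\,t\tr k .
$$
\item[(ii)] $\tr Q=0$, $Q(\theta,\theta)=0$, $\la Q,S_0\ra=\la P,\theta\ra$ and $|Q|^2\le 2tx$.
\item[(iii)] $2S(\xi,\xi)-\frac23\la P,\xi\ra\le\frac1{27}t^2+2t|\xi|^2$ for every vector $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Lambda^2_{14}\cong\mathfrak g_2$ is conjugate into a fixed Cartan subalgebra. So we may choose the coframe in \eqref{phi} such that
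$$
\tau=a_1e^{23}+a_2e^{45}+a_3e^{67},\qquad a_1+a_2+a_3=0 .
$$
Then $t=\sum a_i^2$, $S={\rm diag}(0,a_1^2,a_1^2,a_2^2,a_2^2,a_3^2,a_3^2)$ and $P=6a_1a_2a_3\,e^1$. The relation $\sum a_i=0$ implies
$$
\sum a_i^4=\tfrac12t^2,\qquad a_i^2\le\tfrac23t,\qquad |P|^2\le\tfrac23t^3,\qquad 2a_ja_k=2a_i^2-t
$$
for $\{i,j,k\}=\{1,2,3\}$. Hence $\tr S=2t$, $|S|^2=t^2$ and
$$
*(\tau^2)=2\big(a_2a_3e^{123}+a_1a_3e^{145}+a_1a_2e^{167}\big)=\big(S-\tfrac t3g\big)\diamond\varphi .
$$
This form is orthogonal to $\Lambda^3_7$, and (i) follows from \eqref{diamond}.

Put $\gamma=i_\theta\varphi$, so that $\la\tau,\gamma\ra=0$ and $i_\theta\gamma=0$. We get $\tr Q=3\la\tau,\gamma\ra=0$ and $Q(\theta,\theta)=\la\theta\wedge\tau,\theta\wedge\gamma\ra=x\la\tau,\gamma\ra=0$. Since $Q$ is trace-free,
$$
\la Q,S_0\ra=\la\theta\wedge\tau,*(\tau^2)\ra=\la P,\theta\ra,\qquad
|Q|^2=\la\theta\wedge\tau,Q\diamond\varphi\ra\le\sqrt{2tx}\,|Q| .
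$$
This proves (ii). Finally, with $\xi_1=e^1(\xi)$ we have
$$
2S(\xi,\xi)\le\tfrac43t\,(|\xi|^2-\xi_1^2),\qquad
\tfrac23|\la P,\xi\ra|\le2\sqrt{\tfrac2{27}}\;t^{3/2}|\xi_1|\le\tfrac1{27}t^2+2t\xi_1^2,
$$
and (iii) follows by adding these inequalities.
\end{proof}

The next lemma rewrites Bryant's curvature formulae after a conformal change.

\begin{lemma}\label{dtau}
One has $d\tau=\theta\wedge\tau+h\diamond\varphi$, where $h$ is symmetric and
\begin{equation}\label{h}
\tr h=\tfrac13t,\qquad h_0=\big(\tfrac12S-\Ric-5H-5\,\theta\otimes\theta\big)_0 .
\end{equation}
Moreover,
\begin{equation}\label{scal}
\Scal=30x-12\dv\theta-\tfrac12t .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\theta=0$. By \cite[Section 4.6]{Bryant},
$$
d\tau-\tfrac17t\,\varphi\in\Lambda^3_{27},\qquad \Ric=\tfrac14t\,g-\tfrac14\,\mathsf j\big(d\tau-\tfrac12*(\tau^2)\big).
$$
The first statement says that $d\tau=h\diamond\varphi$ with $h$ symmetric and $\tr h=\frac13t$. As $*(\tau^2)=(S-\frac t3g)\diamond\varphi$, the second one becomes $h=\frac12S-\frac16t\,g-\Ric$.

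In general, write locally $\theta=df$. The structure $\varphi'=e^{-3f}\varphi$ is calibrated, with metric $g'=e^{-2f}g$ and torsion form $\tau'=e^{-f}\tau$. The $2$-tensors $S$ and $t\,g$ are the same for $\varphi$ and $\varphi'$, and $k\diamond'\varphi'=e^{-f}k\diamond\varphi$ for every $2$-tensor $k$. The Ricci tensor of $g'$ is
$$
\Ric'=\Ric+5(H+\theta\otimes\theta)+(\dv\theta-5x)g .
$$
Therefore $d\tau=\theta\wedge\tau+e^fd\tau'=\theta\wedge\tau+h\diamond\varphi$, with $h=\frac12S-\frac16t\,g-\Ric'$ and $\tr h=\frac13t$. The trace-free part of this expression gives \eqref{h}, and its trace gives \eqref{scal}.
\end{proof}

In the calibrated case Bryant \cite{Bryant} integrates $d(\tau^3)$. We use instead the $6$-form
$$
\Xi=\tfrac13\tau^3+\tau^2\wedge i_\theta\varphi .
$$

\begin{proposition}\label{divergence}
For every $1$-form $b$,
\begin{equation}\label{dXi}
\begin{split}
*(d\Xi+b\wedge\Xi)={}&\tfrac27t^2+\tfrac67tx-\tfrac37t\big(\dv\theta+\la b,\theta\ra\big)+\la10Q-8S_0,H\ra\\
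&+2\la Q-S_0,\Ric\ra+\tfrac13\la P,b\ra+2S_0(\theta,b).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma=i_\theta\varphi$ and $v=i_\theta\tau$. Then $|v|^2=S_0(\theta,\theta)+\frac27tx$ and
$$
d\Xi=\tau^2\wedge d\tau+2\,\tau\wedge\gamma\wedge d\tau+\tau^2\wedge d\gamma .
$$
For the first term, Lemma \ref{algebra}(i) and Lemma \ref{dtau} give
\begin{equation}\label{first}
\begin{split}
*(\tau^2\wedge d\tau)&=\la P,\theta\ra+2\la S_0,h\ra-\tfrac17t^2\\
&=\la P,\theta\ra+\tfrac27t^2-2\la S_0,\Ric\ra-10\la S_0,H\ra-10S_0(\theta,\theta).
\end{split}
\end{equation}

For the second term, we contract $\tau\wedge\varphi=-*\tau$ with $\theta$ and find
$$
\tau\wedge\gamma=-*(\theta\wedge\tau)-v\wedge\varphi .
$$
By \eqref{diamond} we have $\varphi\wedge d\tau=\varphi\wedge\theta\wedge\tau=\theta\wedge*\tau$, so $*(v\wedge\varphi\wedge d\tau)=\tau(v,\theta)=-|v|^2$. Also $\la\theta\wedge\tau,d\tau\ra=tx-|v|^2+\la Q,h\ra$. Using Lemma \ref{algebra}(ii) we obtain
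\begin{equation}\label{second}
\begin{split}
2*(\tau\wedge\gamma\wedge d\tau)&=-2tx+4|v|^2-2\la Q,h\ra\\
&=-\tfrac67tx+4S_0(\theta,\theta)-\la P,\theta\ra+2\la Q,\Ric\ra+10\la Q,H\ra .
\end{split}
\end{equation}

For the third term, Cartan's formula and $\mathcal L_\theta\varphi=\nabla_\theta\varphi+H\diamond\varphi$ yield
$$
d\gamma=\mathcal L_\theta\varphi-3x\varphi+3\theta\wedge\gamma=\nabla_\theta\varphi+(H+3\,\theta\otimes\theta-xg)\diamond\varphi .
$$
Since $\nabla_\theta\varphi\in\Lambda^3_7$, Lemma \ref{algebra}(i) gives
\begin{equation}\label{third}
*(\tau^2\wedge d\gamma)=2\la S_0,H\ra+6S_0(\theta,\theta)-\tfrac37t\,(\dv\theta-4x).
\end{equation}
The sum of \eqref{first}, \eqref{second} and \eqref{third} is \eqref{dXi} for $b=0$. Finally, $b\wedge\gamma=(b\otimes\theta)\diamond\varphi$, and so
$$
*(b\wedge\Xi)=\tfrac13\la P,b\ra+2S_0(\theta,b)-\tfrac37t\la b,\theta\ra .
$$
\end{proof}

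\section{Closed $1$-forms on compact manifolds}\label{secclosed}

The results of this section hold for any compact Riemannian $7$-manifold $(M,g)$ and any closed $1$-form $\theta$. We keep the notation $H=\nabla\theta$ and $x=|\theta|^2$. The following weight is a variant of the conformal gauge of Gauduchon \cite{Gauduchon}.

\begin{lemma}\label{weight}
There is a smooth positive function $W$, unique up to a constant factor, such that $\dv(\nabla W+2W\theta)=0$.
\end{lemma}

\begin{proof}
By the Krein--Rutman theorem and the strong maximum principle, the elliptic operator $W\mapsto\dv(\nabla W+2W\theta)$ has a simple real eigenvalue $\mu$ with a smooth positive eigenfunction $W$. Integration over $M$ gives $\mu\int_MW\vol=0$, so $\mu=0$.
\end{proof}

We fix such a $W$ and put
$$
b=d\log W,\qquad \xi=\theta+\tfrac12b,\qquad \dv_WY=\dv Y+\la b,Y\ra .
$$
Thus $\xi$ is a closed form cohomologous to $\theta$, with $\dv_W\xi=0$ and $b=2(\xi-\theta)$. If $\theta=df$, one can take $W=e^{-2f}$, and then $\xi=0$. We also put
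$$
A=\nabla\xi,\qquad y=\la\theta,\xi\ra,\qquad z=|\xi|^2,\qquad u=\dv_W\theta .
$$
The tensor $A$ is symmetric, and
\begin{equation}\label{traces}
\tr H=\dv\theta=u+2x-2y,\qquad \tr A=2y-2z .
\end{equation}
For two functions on $M$ we write $F_1\equiv F_2$ if $\int_M(F_1-F_2)\,W\vol=0$. The divergence theorem reads
\begin{equation}\label{parts}
Y(F)\equiv-F\dv_WY
\end{equation}
for every function $F$ and every vector field $Y$.

\begin{lemma}\label{identities}
The following relations hold:
\begin{gather}
u\equiv0,\qquad y\equiv z,\label{linear}\\
\begin{gathered}
H(\theta,\theta)\equiv-\tfrac12xu,\qquad H(\theta,\xi)\equiv0,\qquad H(\xi,\xi)\equiv\tfrac12zu,\\
A(\theta,\theta)\equiv-yu,\qquad A(\theta,\xi)\equiv-\tfrac12zu,\qquad A(\xi,\xi)\equiv0,
\end{gathered}\label{cubic}\\
|H|^2\equiv u^2+xu-2yu-\Ric(\theta,\theta),\qquad |A|^2\equiv-zu-\Ric(\xi,\xi).\label{bochner}
\end{gather}
\end{lemma}

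\begin{proof}
The relations \eqref{linear} are \eqref{parts} for $(F,Y)=(1,\theta)$ and $(F,Y)=(\log W,\xi)$. Taking $F=x,y,z$, first with $Y=\theta$ and then with $Y=\xi$, we get
\begin{align*}
2H(\theta,\theta)&\equiv-xu,& H(\theta,\xi)+A(\theta,\theta)&\equiv-yu,& 2A(\theta,\xi)&\equiv-zu,\\
2H(\theta,\xi)&\equiv0,& H(\xi,\xi)+A(\theta,\xi)&\equiv0,& 2A(\xi,\xi)&\equiv0 .
\end{align*}
These are equivalent to \eqref{cubic}.

If $Y$ is a closed $1$-form, the Ricci identity gives
$$
\dv_W(\nabla_YY)=|\nabla Y|^2+Y(\dv_WY)+\Ric(Y,Y)-(\nabla b)(Y,Y),
$$
which is the weighted Bochner formula (cf.\ \cite{BE}). Since $\nabla b=2A-2H$, it follows that
$$
|\nabla Y|^2\equiv(\dv_WY)^2-\Ric(Y,Y)+2A(Y,Y)-2H(Y,Y).
$$
Choosing $Y=\theta$ and $Y=\xi$ and using \eqref{cubic}, we obtain \eqref{bochner}.
\end{proof}

Fix a real number $\lambda$ and set
$$
E=\Ric-\lambda g,\qquad \sigma=-\tfrac7{12}\lambda .
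$$
We will apply Lemma \ref{identities} through the two symmetric tensors
$$
G=H+\tfrac34\,\theta\otimes\theta,\qquad K=A+\tfrac14\,\theta\otimes\theta-\tfrac38(\theta\otimes\xi+\xi\otimes\theta).
$$
The tensor $G$ will absorb the term containing $H$ in \eqref{dXi}, and $K$ will control the terms containing $\xi$.

\begin{proposition}\label{squares}
One has
$$
105\,|G_0|^2\equiv p_1-105\,E(\theta,\theta),\qquad 224\,|K_0|^2\equiv p_2-224\,E(\xi,\xi),
$$
where
\begin{align*}
p_1&=90u^2-\tfrac{225}4xu-150yu-\tfrac{435}8x^2+165xy-60y^2+180\sigma x,\\
p_2&=-112yu-56zu+12x^2-104xy+95xz+13y^2+160yz-128z^2+384\sigma z .
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{identities},
\begin{align*}
|G|^2&=|H|^2+\tfrac32H(\theta,\theta)+\tfrac9{16}x^2\\
&\equiv u^2+\tfrac14xu-2yu+\tfrac9{16}x^2+\tfrac{12}7\sigma x-E(\theta,\theta),\\[3pt]
|K|^2&=|A|^2+\tfrac12A(\theta,\theta)-\tfrac32A(\theta,\xi)+\tfrac1{16}x^2-\tfrac38xy+\tfrac9{32}(xz+y^2)\\
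&\equiv-\tfrac12yu-\tfrac14zu+\tfrac1{16}x^2-\tfrac38xy+\tfrac9{32}(xz+y^2)+\tfrac{12}7\sigma z-E(\xi,\xi).
\end{align*}
By \eqref{traces}, $\tr G=u+\frac{11}4x-2y$ and $\tr K=\frac14(x+5y-8z)$. It remains to expand
$$
105|G_0|^2=105|G|^2-15\big(u+\tfrac{11}4x-2y\big)^2,\qquad 224|K_0|^2=224|K|^2-2(x+5y-8z)^2 .
$$
\end{proof}

\section{Einstein $G_2$-structures}\label{secEinstein}

From now on $\varphi$ is a locally conformal calibrated $G_2$-structure on a compact manifold $M$, and the notation of Section \ref{secclosed} refers to its metric and its Lee form. We set
$$
T=\tfrac1{24}t,\qquad R=\sigma+\tfrac12x+2y-u,\qquad \ell=23x+48y+84z+18u .
$$
Since $\Scal=-12\sigma+\tr E$, equations \eqref{scal} and \eqref{traces} give the pointwise relation
\begin{equation}\label{TR}
T=R-\tfrac1{12}\tr E .
\end{equation}
We need two lemmas, neither of which assumes that $g$ is Einstein.

\begin{lemma}\label{inequality}
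One has
$$
\int_M\big(135T^2-T\ell-p_1-p_2\big)W\vol\le\int_M\la N,E\ra\,W\vol,
$$
where $N=\frac72(S_0-Q)-105\,\theta\otimes\theta-224\,\xi\otimes\xi$.
\end{lemma}

\begin{proof}
Put $L=10Q-8S_0$. We apply Stokes' theorem to $W\Xi$ and use Proposition \ref{divergence} with $b=2(\xi-\theta)$. As $Q-S_0$ is trace-free, the result is $F\equiv2\la S_0-Q,E\ra$, where
$$
F=\tfrac27t^2+\tfrac67tx-\tfrac37tu+\la L,H\ra+\tfrac23\la P,\xi-\theta\ra+4S_0(\theta,\xi-\theta).
$$
We now bound $F$ from below at each point. By Lemma \ref{algebra},
$$
\la L,H\ra=\la L,G_0\ra+6S_0(\theta,\theta),\qquad |L|^2\le200\,tx-160\la P,\theta\ra+\tfrac{192}7t^2 .
$$
Hence
$$
\la L,G_0\ra+60|G_0|^2\ge-\tfrac1{240}|L|^2\ge-\tfrac56tx+\tfrac23\la P,\theta\ra-\tfrac4{35}t^2 .
$$
When this is inserted in $F$ the terms $\la P,\theta\ra$ cancel, and we are left with
$$
F+60|G_0|^2\ge\tfrac6{35}t^2+\tfrac1{42}tx-\tfrac37tu+\tfrac23\la P,\xi\ra+2S_0(\theta,\theta)+4S_0(\theta,\xi).
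$$
From $S(\theta+\xi,\theta+\xi)\ge0$ we get
$$
2S_0(\theta,\theta)+4S_0(\theta,\xi)\ge-2S(\xi,\xi)-\tfrac47tx-\tfrac87ty .
$$
Together with Lemma \ref{algebra}(iii), this gives
$$
F+60|G_0|^2\ge\tfrac{127}{945}t^2-t\big(\tfrac{23}{42}x+\tfrac87y+2z+\tfrac37u\big).
$$
We multiply by $\frac74$ and substitute $t=24T$. Since $\frac74\cdot\frac{127}{945}\cdot576=\frac{2032}{15}>135$, we conclude that
$$
135T^2-T\ell\le\tfrac74F+105|G_0|^2\le\tfrac74F+105|G_0|^2+224|K_0|^2 .
$$
By Proposition \ref{squares}, the right-hand side is $\equiv p_1+p_2+\la N,E\ra$.
\end{proof}

Since $\sigma$ is constant, \eqref{linear} allows us to add multiples of $\sigma u$ and $\sigma(y-z)$ to an integrand. We therefore consider
\begin{equation}\label{Phi}
\Phi=135R^2-R\ell-p_1-p_2+288\,\sigma u-492\,\sigma(y-z).
\end{equation}

\begin{lemma}\label{positive}
As a quadratic form in five independent real variables $u,x,y,z,\sigma$, the expression $\Phi$ is positive definite.
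\end{lemma}

\begin{proof}
We have
\begin{align*}
135R^2-R\ell={}&153u^2-121xu-528yu+84zu+\tfrac{89}4x^2+200xy-42xz\\
&+444y^2-168yz+135\sigma^2+\sigma(112x+492y-84z-288u).
\end{align*}
Consequently,
\begin{align*}
\Phi={}&63u^2-\tfrac{259}4xu-266yu+140zu+\tfrac{517}8x^2+139xy-137xz\\
&+491y^2-328yz+128z^2+135\sigma^2-68\sigma x+24\sigma z .
\end{align*}
Completing the square in $u$, with $D=3u-\frac{37}{24}x-\frac{19}3y+\frac{10}3z$, we find
\begin{align*}
\Phi={}&7D^2+\tfrac{27641}{576}x^2+\tfrac{1892}9y^2+\tfrac{452}9z^2+135\sigma^2\\
&+\tfrac{83}{36}xy-\tfrac{1171}{18}xz-\tfrac{292}9yz-68\sigma x+24\sigma z .
\end{align*}
The coefficients of $x^2$, $y^2$ and $z^2$ exceed $47$, $210$ and $50$, respectively. The mixed terms satisfy
\begin{gather*}
\tfrac{83}{36}|xy|\le x^2+2y^2,\qquad \tfrac{1171}{18}|xz|\le33x^2+33z^2,\qquad \tfrac{292}9|yz|\le140y^2+2z^2,\\
68|\sigma x|\le12x^2+100\sigma^2,\qquad 24|\sigma z|\le12z^2+12\sigma^2 .
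\end{gather*}
Thus $\Phi\ge7D^2+x^2+68y^2+3z^2+23\sigma^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\varphi$ be a locally conformal calibrated $G_2$-structure on a compact $7$-manifold. If $g_\varphi$ is Einstein, then $\varphi$ is parallel. In particular, $g_\varphi$ is Ricci-flat and its holonomy is contained in $G_2$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the Einstein constant. Then $E=0$, and $T=R$ by \eqref{TR}. From Lemma \ref{inequality}, \eqref{linear} and \eqref{Phi} we obtain
$$
\int_M\Phi\,W\vol\le0 .
$$
By Lemma \ref{positive}, the functions $u,x,y,z$ and the constant $\sigma$ all vanish. Hence $\theta=0$ and $|\tau|^2=24R=0$, so $\varphi$ is parallel.
\end{proof}

The case of an exact Lee form gives a conformal version of the theorem of Cleyton and Ivanov.

\begin{corollary}
Let $\varphi$ be a calibrated $G_2$-structure on a compact $7$-manifold. If $e^{2f}g_\varphi$ is Einstein for a smooth function $f$, then $f$ is constant and $\varphi$ is parallel.
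\end{corollary}

\begin{proof}
The structure $e^{3f}\varphi$ is locally conformal calibrated, with metric $e^{2f}g_\varphi$ and Lee form $df$. By Theorem \ref{main} it is parallel, and in particular $df=0$.
\end{proof}

\begin{corollary}
A locally conformal calibrated $G_2$-structure on a compact $7$-manifold whose metric is a Ricci soliton is parallel.
\end{corollary}

\begin{proof}
A compact Ricci soliton which is not Einstein is shrinking and has positive scalar curvature \cite{Ivey}, and its fundamental group is finite \cite{FLGR}. In that case $\theta=df$, and \eqref{scal} gives $\Scal\le0$ at a minimum point of $f$, a contradiction. So the metric is Einstein and Theorem \ref{main} applies.
\end{proof}

Compactness cannot be weakened to completeness in Theorem \ref{main}, even for homogeneous structures.

\begin{example}
If $\varphi_0$ is the constant form \eqref{phi} on the half-space $\{x_7>0\}\subset\R^7$, then $x_7^{-3}\varphi_0$ is locally conformal calibrated, has $\tau=0$ and induces the hyperbolic metric.

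An example with $\tau\neq0$ is due to Fino and Raffero \cite{FR}. On the solvable Lie group with structure equations
$$
\big(\tfrac12e^{17},\tfrac12e^{27},\tfrac12e^{37},\tfrac12e^{47},e^{13}-e^{24}+e^{57},e^{14}+e^{23}+e^{67},0\big),
$$
the form $\varphi=e^{127}+e^{347}-e^{567}+e^{136}-e^{145}-e^{235}-e^{246}$ has
$$
\Ric=-3g,\qquad\theta=-\tfrac13e^7,\qquad\tau=-\tfrac53\big(e^{12}+e^{34}+2e^{56}\big).
$$
Here $x=\frac19$, $t=\frac{50}3$, $\dv\theta=\frac43$, $\la S_0,H\ra=\frac{550}{189}$ and $\la Q,H\ra=\frac{10}{27}$. For $b=0$, both sides of \eqref{dXi} are equal to $\frac{1400}{27}$.
\end{example}

\section{Ricci-pinched $G_2$-structures}\label{secpinched}

The definiteness of $\Phi$ leaves room for an error term, and Theorem \ref{main} extends to an inequality valid for all locally conformal calibrated structures on compact manifolds. We do not try to find the best constant.

\begin{theorem}\label{pinching}
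There is a universal constant $\varepsilon>0$ with the following property. Let $\varphi$ be a locally conformal calibrated $G_2$-structure on a compact $7$-manifold $M$, with metric $g$ and torsion forms $\theta$ and $\tau$ as in \eqref{torsion}. Let $W>0$ solve $\dv(\nabla W+2W\theta)=0$. Then for every $\lambda\in\R$
$$
\int_M|\Ric-\lambda g|^2\,W\vol\ \ge\ \varepsilon^2\int_M\big(\lambda^2+|\theta|^4+|\tau|^4\big)\,W\vol .
$$
\end{theorem}

\begin{proof}
In this proof $C$ denotes a positive universal constant, which may change from line to line. Put $\rho=(u^2+x^2+y^2+z^2+\sigma^2)^{1/2}$. Then $|R|+|\ell|\le C\rho$, and $\rho^2\le C\Phi$ by Lemma \ref{positive}. From \eqref{TR} we get $|T-R|\le C|E|$, and hence
\begin{equation}\label{tbound}
t\le C(\rho+|E|).
\end{equation}
It also follows that
$$
\big|(135R^2-R\ell)-(135T^2-T\ell)\big|\le C(\rho+|E|)|E| .
$$
By Lemma \ref{algebra} and \eqref{tbound}, the tensor $N$ of Lemma \ref{inequality} satisfies
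$$
|N|\le C(t+x+z)\le C(\rho+|E|).
$$
Therefore Lemma \ref{inequality}, \eqref{linear} and \eqref{Phi} give
$$
\int_M\rho^2\,W\vol\le C\int_M\Phi\,W\vol\le C\int_M(\rho+|E|)|E|\,W\vol .
$$
By Young's inequality, $\int_M\rho^2W\vol\le C\int_M|E|^2W\vol$. This proves the theorem, because $\lambda^2+x^2+t^2\le C(\rho^2+|E|^2)$ by \eqref{tbound}.
\end{proof}

Under a pointwise assumption the weight disappears, and we obtain an obstruction which involves only the metric.

\begin{corollary}
Let $(M,g)$ be a compact Riemannian $7$-manifold such that
$$
|\Ric-\lambda g|<\varepsilon|\lambda|
$$
everywhere, for some constant $\lambda\ne0$. Then no metric conformal to $g$ is induced by a locally conformal calibrated $G_2$-structure.
\end{corollary}

\begin{proof}
If $\varphi$ is locally conformal calibrated and induces $e^{2f}g$, then $e^{-3f}\varphi$ is locally conformal calibrated and induces $g$. Theorem \ref{pinching} then gives $\max_M|\Ric-\lambda g|\ge\varepsilon|\lambda|$, contrary to the assumption.
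\end{proof}

This applies to all metrics in a $C^2$-neighbourhood of a compact Einstein metric with non-zero scalar curvature. In particular, although the hyperbolic space $H^7$ carries a compatible locally conformal calibrated $G_2$-structure, no compact hyperbolic $7$-manifold does, and this remains true after a small perturbation of its metric.

\end{document}
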